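\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\newcommand{\G}{\mathcal{G}}
\newcommand{\htop}{h_{\textnormal{top}}}
\newcommand{\gM}{g_{\textnormal{MME}}}
\newcommand{\gN}{g_{\textnormal{NME}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Walks and MMEs on the Gehman dendrite]{Walks, drift and measures of maximal entropy on the Gehman dendrite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
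Oprocha and Tomaszewski proved that a transitive map of the Gehman dendrite which sends the set of endpoints onto itself is a uniform limit of mixing Markovian maps with a unique measure of maximal entropy, and also of mixing Markovian maps with no such measure. We give a short proof of this theorem. The dendrite is cut into small arcs, and each arc is sent along a finite walk. The two approximations differ by one detour in each deep walk, which changes the drift from negative to zero. Their entropy is computed directly, without the ergodic theory of countable Markov shifts.
\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, topological entropy is the supremum of the entropies of ergodic measures. Whether a measure of maximal entropy (MME) exists, and whether it is unique, depends on the system. There is exactly one for an irreducible shift of finite type \cite{Parry}, and for a transitive piecewise monotone interval map \cite{Hofbauer}. With infinitely many pieces this fails: Gurevich and Zargaryan \cite{GZ} and Ruette \cite{RuetteCr} built mixing interval maps with no MME. The usual tool in this setting is Gurevich's theorem \cite{Gurevich}, which ties the existence of an MME to positive recurrence in the Vere-Jones classification \cite{Vere} of countable graphs; see \cite{Ruette}.

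On the Gehman dendrite $\G$, transitive maps have positive entropy \cite{DSS}, and mixing maps realize every positive value \cite{KOT}. Oprocha and Tomaszewski \cite{OT} recently showed that both kinds of behaviour at maximal entropy occur arbitrarily close to any transitive map $f$ with $f(\End(\G))=\End(\G)$, within their class of mixing Markovian maps. They first approximate $f$ by an exact Markov map of a finite tree. They extend it over a subdendrite, and attach further subdendrites along a periodic orbit, on which the map follows an adding machine. This gives the map with no MME, and a further perturbation along a loop gives the other one. The analysis goes through a symbolic coding, its natural extension, a Hausdorff dimension bound for entropy, and several recurrence criteria for countable graphs.

We prove the same theorem (Theorem~\ref{thm:main}) with none of these ingredients. We cut $\G$ into small arcs, called cells, divide each cell into at most $S$ equal parts, and map these parts onto the consecutive cells of a walk. A short computation shows that a measure living on the cells has entropy at most $\log S$, with equality only if it is proportional to length on every cell. Such measures correspond to stationary distributions of a Markov chain on the cells. Far from the root all our walks have the same shape, so there the depth of a cell performs an ordinary random walk. Its drift distinguishes two cases.
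\begin{enumerate}
\item If the drift points towards the root and all cells have $S$ parts, there is one stationary distribution, and it gives the unique MME.
\item If the drift is zero, horseshoes far from the root have entropy close to $\log S$. If also the cells near the root have fewer than $S$ parts, the value $\log S$ is not attained.
\end{enumerate}
Inserting one detour in each deep walk takes us from the first case to the second.

Several ideas come from \cite{OT}: copying small subdendrites onto larger ones, stretching an arc over a neighbourhood of its image, and excluding an MME by letting entropy approach the logarithm of the maximal out-degree while some out-degree is smaller. Piecewise expanding maps that model random walks are well known, see e.g.\ \cite{MS}. Changing the recurrence type by adding folds appears in \cite{BB}, and Lemma~\ref{lem:entropy} is an elementary case of the results of Parry and Gurevich. Our contribution is the single homogeneous construction with adjustable drift, which makes this elementary case sufficient.

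Section~2 fixes notation and lists the textbook facts we use. Section~3 treats maps defined by walks and their MMEs. Section~4 contains the construction, and Section~5 some complements.

\section{Preliminaries}

\subsection{The Gehman dendrite and Markovian maps}
We use the model of \cite{OT}. Take the infinite binary tree with vertices $b_\omega$, indexed by finite binary words $\omega$, and give the edges $[b_\omega,b_{\omega0}]$ and $[b_\omega,b_{\omega1}]$ length $4^{-|\omega|-1}$. The \emph{Gehman dendrite} $\G$ is the completion of this tree in the arc length metric $d$. The added points form the set of endpoints $\End(\G)$, which we identify with the space of infinite binary sequences. We picture the root at the top, and write $\G_\omega$ for the set consisting of $b_\omega$ and all points below it. Each endpoint in $\G_\omega$ is at distance $4^{-|\omega|}/3$ from $b_\omega$, and $\diam \G_\omega<4^{-|\omega|}$.

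A map is \emph{linear} on an arc if it is monotone there and multiplies the lengths of all subarcs by the same constant.

\begin{definition}[\cite{OT}]
A continuous map $g\colon\G\to\G$ is \emph{Markovian} if there is a set $P\subset\G\setminus\End(\G)$, containing all branch points and only finitely many points of each edge, such that $g(P)\subset P$ and $g$ is linear on the closure of each component of $\G\setminus(P\cup\End(\G))$.
\end{definition}

\subsection{Notions from dynamics and probability}
Let $g$ be a continuous self-map of a compact metric space. It is \emph{transitive} (\emph{mixing}) if for all nonempty open sets $U,V$ we have $g^n(U)\cap V\neq\emptyset$ for some $n$ (for all large $n$). An \emph{MME} is an ergodic probability measure $\mu$ with $h_\mu(g)=\htop(g)$. Besides the variational principle and the fixed point property of dendrites \cite[Chapter~X]{Nadler}, we use the following facts.
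\begin{enumerate}
\item[(E1)] If an algebra of sets generates the Borel $\sigma$-algebra modulo $\mu$, then $h_\mu(g)$ is the supremum of $h_\mu(g,\alpha)$ over finite partitions $\alpha$ with atoms in this algebra \cite[Theorem~4.21]{Walters}.
\item[(E2)] If $h_\mu(g)=\htop(g)<\infty$ for some invariant $\mu$, then the same holds for some ergodic $\mu$ \cite[Theorem~8.7]{Walters}.
\item[(E3)] If there are $s$ pairwise disjoint nonempty compact sets, and the image of each under $g^n$ contains all of them, then $\htop(g)\geq\frac1n\log s$. Indeed, every itinerary through these sets is realized by an orbit of $g^n$.
\end{enumerate}

An irreducible stochastic matrix on a countable set has at most one stationary distribution, and such a distribution is positive on every state. For existence we use Foster's criterion.

\begin{theorem}[\cite{Foster}, {\cite[Chapter~5]{Bremaud}}]\label{thm:foster}
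Let $Q$ be an irreducible stochastic matrix on a countable set, and let $V\geq0$ be a function with $QV<\infty$. If there is $c>0$ such that $QV\leq V-c$ outside a finite set, then $Q$ has a stationary distribution.
\end{theorem}

\section{Walk maps and measures of maximal entropy}

Fix an integer $q\geq1$ and cut every edge of $\G$ into $q$ arcs of equal length. We call these arcs \emph{cells} and their ends \emph{nodes}. The \emph{depth} $\dep(v)$ of a node is the number of cells between $v$ and the root, and the depth of a cell is that of its lower end. There are finitely many cells of each depth. A \emph{walk} of length $s$ is a sequence of nodes $v_0,\dots,v_s$ such that each $[v_{a-1},v_a]$ is a cell.

\subsection{Walk maps}

\begin{definition}
A continuous map $g\colon\G\to\G$ with $g(\End(\G))\subset\End(\G)$ is a \emph{walk map} if every cell $I$ is divided into $s(I)\geq2$ arcs of equal length, called \emph{laps}, each of which $g$ maps linearly onto a cell. We number the laps of $I$ from the top and write $Ia$ for the image of the $a$-th one. The \emph{cell graph} of $g$ has the cells as vertices and the arrows $I\to Ia$.
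\end{definition}

Suppose that the cells $Ia_1,\ Ia_1a_2,\ \dots,\ Ia_1\cdots a_n$ are defined. The points of $I$ whose orbits pass successively through the laps numbered $a_1,\dots,a_n$ of $I,Ia_1,\dots,Ia_1\cdots a_{n-1}$ form an arc, which $g^n$ maps linearly onto $Ia_1\cdots a_n$. We call it a \emph{cylinder of rank $n$}. The cylinders of rank $n$ in $I$ cover $I$, have disjoint interiors, and have length at most $2^{-n}$.

\begin{lemma}\label{lem:mixing}
A walk map $g$ is Markovian. If its cell graph is strongly connected and has an arrow from some cell to itself, then for any cells $I,J$ we have $g^n(I)\supset J$ for all large $n$, and $g$ is mixing.
\end{lemma}

\begin{proof}
For the first assertion, let $P$ be the set of ends of laps. Under the additional hypothesis, $I$ is joined to $J$ by paths of every large length, so $g^n(I)\supset J$ for large $n$. Every nonempty open set contains a cylinder, so one of its images contains a cell. Since every nonempty open set also meets a cell, $g$ is mixing.
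\end{proof}

\subsection{Measures of large entropy}
Let $\lambda_I$ be the normalized length measure on a cell $I$, and put $Q(I,J)=\#\{a: Ia=J\}/s(I)$. Then $g_*\lambda_I=\sum_J Q(I,J)\lambda_J$. Hence, for a probability vector $\rho$ on the cells, the measure
\[
\mu_\rho=\sum_I\rho(I)\lambda_I
\]
is invariant if and only if $\rho$ is stationary for $Q$.

\begin{lemma}\label{lem:entropy}
Let $g$ be a walk map with $s(I)\leq S$ for all cells $I$, and let $\mu$ be an ergodic measure with $\mu(\End(\G))=0$. Then $h_\mu(g)\leq\log S$. If equality holds, then $\mu=\mu_\rho$ for a stationary distribution $\rho$, and $s(I)=S$ whenever $\rho(I)>0$.
\end{lemma}

\begin{proof}
An ergodic measure with an atom has zero entropy, so we may assume that $\mu$ has no atoms and ignore the countably many ends of cylinders. Let $\eta$ be the partition into cells, and let $\xi$ be the finite partition recording the number of the lap that contains a point. Write $\alpha^n=\bigvee_{j=0}^{n-1}g^{-j}\alpha$ for a partition $\alpha$. Then $\eta\vee\xi^n$ is the partition into cylinders of rank $n$, and it refines $g^{-n}\eta$. So the numbers $c_n=H_\mu(\xi^n\mid\eta)\leq n\log S$ satisfy
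\[
c_{n+k}=c_n+H_\mu(g^{-n}\xi^k\mid\eta\vee\xi^n)\leq c_n+c_k,
\]
and $c_n/n$ converges to $c=\inf_n c_n/n$.

We show that $h_\mu(g)\leq c$. Let $\alpha$ be a finite partition whose atoms are unions of cylinders of some rank $r$. Then $\eta\vee\xi^{n+r}$ refines $\alpha^n$, so $H_\mu(\alpha^n\mid\eta)\leq c_{n+r}$. Since $\eta$ may have infinite entropy, we merge all but finitely many cells into one set $Z$ and call the resulting finite partition $\zeta$. We get
\[
H_\mu(\alpha^n)\leq H_\mu(\zeta)+H_\mu(\alpha^n\mid\zeta)\leq H_\mu(\zeta)+c_{n+r}+\mu(Z)\,n\log\#\alpha .
\]
Divide by $n$, let $n\to\infty$, and then let $\mu(Z)\to0$. This gives $h_\mu(g,\alpha)\leq c$. As cylinders shrink to points, (E1) yields $h_\mu(g)\leq c\leq\log S$.

If $h_\mu(g)=\log S$, then $c_n=n\log S$ for every $n$. Thus every cell $I$ of positive measure contains $S^n$ cylinders of rank $n$, all of the same measure. This is the largest possible number, so $s(I)=S$ and each of these cylinders has $\lambda_I$-measure $S^{-n}$. Hence $\mu|_I=\mu(I)\lambda_I$, as required.
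\end{proof}

\subsection{The role of the drift}

\begin{proposition}\label{prop:drift}
Let $g$ be a walk map whose cell graph is strongly connected and has an arrow from some cell to itself. Suppose that there are integers $N\geq1$, $S\geq2$ and $\Delta_1,\dots,\Delta_S$ such that $\htop(g|_{\End(\G)})<\log S$ and every cell $I$ of depth greater than $N$ satisfies
\[
s(I)=S,\qquad \dep(Ia)=\dep(I)+\Delta_a\quad(a=1,\dots,S).
\]
\begin{enumerate}
\item If $\sum_a\Delta_a<0$ and the remaining cells have $S$ laps, then $g$ has a unique MME.
\item If $\sum_a\Delta_a=0$ and the remaining cells have fewer than $S$ laps, then $g$ has no MME.
\end{enumerate}
In both cases $\htop(g)=\log S$.
\end{proposition}

\begin{proof}
The set $\End(\G)$ and its complement are both mapped into themselves, so an ergodic measure is carried by one of them. In the former case its entropy is less than $\log S$. By Lemma~\ref{lem:entropy}, $\htop(g)\leq\log S$, and every ergodic measure of entropy $\log S$ equals $\mu_\rho$ for a stationary distribution $\rho$ carried by the cells with $S$ laps. The matrix $Q$ is irreducible, so such a $\rho$ is unique and positive on every cell.

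(1) Theorem~\ref{thm:foster} with $V=\dep$ provides a stationary $\rho$. Every word of $n$ successive lap numbers has probability $S^{-n}$ under $\mu_\rho$, so $h_{\mu_\rho}(g)\geq\log S$. Thus $\htop(g)=\log S$. By (E2) an MME exists, and by the previous paragraph it equals $\mu_\rho$.

(2) Some cell has fewer than $S$ laps, so no ergodic measure has entropy $\log S$. It remains to prove that $\htop(g)\geq\log S$. Let $n=kS$, and let $W$ be the set of words of length $n$ in which each of the letters $1,\dots,S$ occurs $k$ times. Put $L=N+1+n\max_a|\Delta_a|$. Starting from a cell of depth $L$, a word from $W$ leads only through cells of depth greater than $N$. It ends at depth $L$, because $\sum_a\Delta_a=0$.

Fix a cell $I$ of depth $L$. By Lemma~\ref{lem:mixing} there is $r$ such that $g^r(J)\supset I$ for every cell $J$ of depth $L$. The concatenations of $j$ words from $W$ therefore give $(\#W)^j$ cylinders of rank $jn$ in $I$, each of which covers $I$ under $g^{jn+r}$. Keeping every other one makes them pairwise disjoint. By (E3),
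\[
\htop(g)\geq\lim_{j\to\infty}\frac{j\log\#W-\log2}{jn+r}=\frac1{kS}\log\frac{(kS)!}{(k!)^S}.
\]
By Stirling's formula, the right-hand side tends to $\log S$ as $k\to\infty$.
\end{proof}

\section{Main result}

We now prove \cite[Theorem~4.1]{OT}.

\begin{theorem}\label{thm:main}
Let $f\colon\G\to\G$ be a continuous transitive map with $f(\End(\G))=\End(\G)$, and let $\gamma>0$. There are mixing Markovian maps $\gM,\gN\colon\G\to\G$ such that
\begin{enumerate}
\item $d_{\sup}(f,\gM)<\gamma$ and $d_{\sup}(f,\gN)<\gamma$,
\item $\gN$ has no measure of maximal entropy,
\item $\gM$ has exactly one measure of maximal entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\epsilon=\gamma/4$. Choose $m\geq1$ with $4^{-m}<\epsilon$, and then $\delta\in(0,\epsilon)$ such that
\begin{equation}\label{eq:delta}
d(x,y)<\delta\implies d(f(x),f(y))<4^{-m}/3<\epsilon .
\end{equation}
Choose $M>m$ with $4^{-M}<\delta$ and an even $q>1/\delta$, and cut every edge into $q$ cells. Set $N=qM$ and $D=q(M-m)$, so that $D$ is even and $D\geq2$. Call a cell \emph{upper} if its depth is at most $N$, and \emph{deep} otherwise. The deep cells are those contained in the sets $\G_\omega$ with $|\omega|=M$. Every cell has diameter less than $\delta$, and every point of $\G$ is at distance less than $\delta$ from an upper cell.

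\begin{step}
Images of the nodes and endpoints.
\end{step}

Let $|\omega|=M$. The set $f(\G_\omega)$ contains an endpoint and, by \eqref{eq:delta}, lies in the open ball of radius $4^{-m}/3$ around it. Hence
\[
f(\G_\omega)\subset\G_{\tau(\omega)}\quad\text{for a word $\tau(\omega)$ of length $m$.}
\]
The map $\tau\colon\{0,1\}^M\to\{0,1\}^m$ is onto, because $f(\End(\G))=\End(\G)$. Define $\phi$ on $\G_\omega$ to be the similarity onto $\G_{\tau(\omega)}$ that sends $b_{\omega\theta}$ to $b_{\tau(\omega)\theta}$ for every word $\theta$. It takes cells to cells and reduces their depth by $D$.

For a node $v$ of depth less than $N$, choose an upper cell at distance less than $\delta$ from $f(v)$. Let $\phi(v)$ be the end of this cell whose depth has the same parity as $\dep(v)$.

Now $\phi$ is defined on all nodes and preserves the parity of their depth. If $\dep(v)\leq N$, then $\dep(\phi(v))\leq N$ and $d(\phi(v),f(v))<2\epsilon$.

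\begin{step}
Two families of walks.
\end{step}

To each cell $I=[v,v']$, with $v$ above $v'$, we assign a walk from $\phi(v)$ to $\phi(v')$.

\emph{Upper cells.} Let $Y_I$ be the union of the cells of depth at most $N+1$ that meet the open $2\epsilon$-neighbourhood of $f(I)$. This neighbourhood is arcwise connected, and so is the union of all cells of depth at most $N+1$. Since arcs in $\G$ are unique, their intersection is arcwise connected too. So $Y_I$ is a finite tree, and it contains $\phi(v)$ and $\phi(v')$. Choose a walk in $Y_I$ from $\phi(v)$ to $\phi(v')$ that crosses every cell of $Y_I$. Its length is odd, because $\phi$ preserves parity.

There are finitely many upper cells, so we can fix $K\geq2^{2D-1}$ such that the odd number
\[
S=1+2K(2D-1)
\]
exceeds the lengths of all these walks. By going back and forth across a cell of $Y_I$, lengthen each of them to exactly $S$.

\emph{Deep cells.} The walk of a deep cell $I$ first crosses $\phi(I)$, arriving at $\phi(v')$. It then makes $K$ excursions, each of which descends from $\phi(v')$ through $2D-1$ cells and returns the same way. There are at most $2^{2D-1}$ such descending paths, and we use each at least once. This walk has length $S$. The depths of its consecutive cells, minus $\dep(I)$, are
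\begin{equation}\label{eq:profile}
-D,\quad\text{followed by $K$ copies of}\quad 1-D,\dots,D-1,\ D-1,\dots,1-D .
\end{equation}
This sequence does not depend on $I$, and its sum is $-D$. The first family is complete.

\emph{The detour.} To obtain the second family, keep the walks of the upper cells. In the first descent of the walk of each deep cell $I$, cross the cell of depth $\dep(I)+D/2$ three times instead of once. There is such a cell, since $D$ is even and $D/2\leq D-1$. This inserts two terms $D/2$ into \eqref{eq:profile}. The new sequence has length $S+2$ and sum $0$, and it still does not depend on $I$.

\begin{step}
The maps and their properties.
\end{step}

Given either family, define $g$ as follows. If the walk of a cell $I$ is $v_0,\dots,v_s$, divide $I$ into $s$ equal laps and map the $a$-th lap linearly onto $[v_{a-1},v_a]$, sending its upper end to $v_{a-1}$. On $\End(\G)$ put $g=\phi$. The first family gives $\gM$ and the second gives $\gN$. The two maps have the same cell graph, and the following claims apply to both.

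\begin{claim}\label{cl:close}
The map $g$ is a walk map and $d_{\sup}(f,g)<\gamma$.
\end{claim}

\begin{proof}
The definitions on adjacent cells agree, since $g=\phi$ on nodes. So $g$ is continuous outside $\End(\G)$. The walk of a deep cell $I$ never goes above $\phi(I)$, hence
\[
g(\G_{\omega\theta})\subset\G_{\tau(\omega)\theta}\qquad\text{for $|\omega|=M$ and every word $\theta$.}
\]
This gives continuity at the endpoints. It also shows that for $x\in\G_\omega$ both $f(x)$ and $g(x)$ lie in $\G_{\tau(\omega)}$, whose diameter is less than $\epsilon$. If $x$ lies in an upper cell $I$, then $g(x)\in Y_I$, so
\[
d(f(x),g(x))<\diam f(I)+2\epsilon+\delta<4\epsilon=\gamma .
\]
By compactness, $d_{\sup}(f,g)<\gamma$.
\end{proof}

\begin{claim}\label{cl:graph}
The cell graph is strongly connected and has an arrow from some cell to itself.
\end{claim}

\begin{proof}
Let $I$ be an upper cell and $\dep(J)\leq N+1$. By \eqref{eq:delta} and the definition of $Y_I$,
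\begin{equation}\label{eq:arrow}
\text{if $\dist(x,I)<\delta$ and $\dist(f(x),J)<\delta$ for some $x$, then $I\to J$.}
\end{equation}
Taking for $x$ a fixed point of $f$, we find an upper cell with $I\to I$. Strong connectivity follows from three observations.

First, every cell leads to an upper cell, because $I\to\phi(I)$ for deep $I$ and this reduces the depth.

Second, an upper cell $I$ leads to every other cell $J$ of depth at most $N+1$. Indeed, transitivity, applied to the interiors of $I$ and $J$, gives $x\in I$ and $n\geq1$ with $f^n(x)\in J$. Put $I_0=I$ and $I_n=J$, and for $0<k<n$ let $I_k$ be an upper cell at distance less than $\delta$ from $f^k(x)$. Then $I_0\to I_1\to\dots\to I_n$ by \eqref{eq:arrow}.

Third, every cell $J$ of depth $n\geq N+2$ receives an arrow from a cell of depth $n-1$. Indeed, let $J'$ be the cell above $J$ of depth $n-1-D$. This depth exceeds $qm$ and $\tau$ is onto, so $J'=\phi(I)$ for a deep cell $I$ of depth $n-1$. Since $D+1\leq2D-1$, one of the excursions in the walk of $I$ crosses $J$.
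\end{proof}

\begin{claim}\label{cl:ends}
We have $\htop(g|_{\End(\G)})<\log S$.
\end{claim}

\begin{proof}
On an endpoint $z$, the map $g$ replaces the prefix $\omega$ of length $M$ by $\tau(\omega)$. So for $k\geq m$, the first $k+n(M-m)$ digits of $z$ determine the first $k$ digits of each of $z,g(z),\dots,g^n(z)$. Hence $\htop(g|_{\End(\G)})\leq(M-m)\log2$, and $2^{M-m}\leq K<S$.
\end{proof}

By Claims \ref{cl:close} and \ref{cl:graph} and Lemma~\ref{lem:mixing}, both maps are mixing, Markovian and $\gamma$-close to $f$. For $\gM$, all cells have $S$ laps and the depth increments of the deep cells sum to $-D$. By Claim~\ref{cl:ends} and Proposition~\ref{prop:drift}(1), it has a unique MME. For $\gN$, the deep cells have $S+2$ laps and their increments sum to $0$, while the upper cells have only $S$ laps. By Proposition~\ref{prop:drift}(2), applied with $S+2$ in place of $S$, it has no MME.
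\end{proof}

\section{Discussion of the results}

The proof gives explicit information. The entropies of $\gM$ and $\gN$ are $\log S$ and $\log(S+2)$. The MME of $\gM$ has a constant positive density with respect to length on each cell.

The assumption on $f$ can also be weakened to chain transitivity, together with $f(\End(\G))=\End(\G)$. Transitivity was used only in Claim~\ref{cl:graph}. There a $\delta/2$-chain can replace the orbit of $x$, since every point is within $\delta/3$ of an upper cell.

\begin{remark}
In \cite{OT} the Markovian graphs of the two approximations are transient and strongly positive recurrent, respectively. Our proof does not need this, but it holds here too. The Markovian graph has the laps as vertices, with an arrow from the $a$-th lap of $I$ to every lap of $Ia$. Let $p_n$ and $p_n^*$ count the loops and the first return loops of length $n$ at a fixed lap. Let $R$ and $R^*$ be the radii of convergence of their generating series.

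For $\gN$, the numbers $p_n(S+2)^{-n}$ are return probabilities of an irreducible chain that is killed with positive probability at some states, so they are summable. The count in Proposition~\ref{prop:drift}(2) gives $R\leq1/(S+2)$. Hence $R=1/(S+2)$ and $\sum p_nR^n<\infty$, which is transience.

For $\gM$, the numbers $p_nS^{-n}$ and $p_n^*S^{-n}$ are the return and first return probabilities of a recurrent chain, so $R=1/S$. Since $\frac1S\sum_ae^{t\Delta_a}<1$ for small $t>0$, the time needed to reach an upper cell has an exponential tail. The chain is irreducible and there are finitely many upper cells, so the return time to the fixed lap has an exponential tail as well. Thus $R<R^*$, which is strong positive recurrence.
\end{remark}

Like the construction in \cite{OT}, ours may raise the entropy a great deal, and it does not settle the question asked there about approximations with entropy close to that of $f$. It also produces only logarithms of integers, which suggests the following.

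\begin{question}
Given $f$ and $\gamma$ as in Theorem~\ref{thm:main}, can both approximations be chosen with entropy exactly $h$, for every sufficiently large real number $h$?
\end{question}

\end{document}
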